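\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbf E}
\newcommand{\p}{\mathbf P}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{Linear Regression with Permuted Data:\\ Minimax Rates from Few to All Mismatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the $d$ coefficients of a Gaussian linear model from $n$ response-predictor pairs, up to $k$ of which are mismatched by an unknown permutation. Methods that treat mismatches as outliers have an error term of order $k/n$. We show that this is not the statistical limit. For $k\le n/2$ and $d\le cn$, the minimax error is of order $\sigma(\sqrt{d/n}+k^{1/2}n^{-3/4})$, and it is attained in nearly linear time. The same algorithm remains optimal as long as a large multiple of $\sqrt{nd}$ pairs are correct. We then determine the minimax rate up to constant factors for every $0\le k\le n$ when $d\le n^{1-\eps}$. The result extends to $d\le(1-\eps)n$ unless $n-k$ is within a fraction $\eps$ of $d$. For fully permuted data, it gives the order of the signal-to-noise threshold for both estimation and detection, which closes a gap left open by Gong, Wu and Xu.
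\end{abstract}

\section{Introduction}

When responses and predictors are stored separately and linked afterwards, some responses end up attached to the wrong predictors. This paper asks how accurately the regression parameter can still be estimated, as a function of the number of such errors.

\subsection{Background and Motivation}

Slawski and Ben-David \cite{SB} modeled linkage errors by a permutation that moves few indices, and proposed to handle the affected pairs as outliers. This discards two pieces of information. A mismatched response is independent of the predictor it is attached to, and it still belongs to some other predictor in the file. The first fact makes the bias caused by mismatches predictable. The second keeps the problem informative even when no pair is correct. We use both.

\subsection{Problem statement}

We observe $X\in\R^{n\times d}$, with rows $\x_i^\top$, and
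\begin{equation}\label{model}
y_i=\x_{\pi(i)}^\top\beta^*+\epsilon_i,\qquad i\in[n],\qquad\text{that is,}\qquad \y=\Pi^*X\beta^*+\boldsymbol\epsilon .
\end{equation}
The $\x_i\sim N(0,I_d)$ and $\epsilon_i\sim N(0,\sigma^2)$ are all independent. The vector $\beta^*\in\R^d$ is arbitrary. The matrix $\Pi^*$ of the permutation $\pi$ is a fixed unknown element of $\mathcal P_{n,k}$, the set of permutations that move at most $k$ indices. We take $\sigma$ and $k$ as known and write
\[
m=n-k,\qquad K=n/m,\qquad \mathrm{SNR}=\nm{\beta^*}^2/\sigma^2 .
\]
Thus at least $m$ pairs are correct. We seek the smallest error $\nm{\widehat\beta-\beta^*}$ that can be guaranteed for all $(\beta^*,\Pi^*)$.

\medskip\noindent\textbf{Notation.} Vector norms are Euclidean. We write $\vee$ and $\wedge$ for maximum and minimum, $\log_+=0\vee\log$, and $\phi$ for the density of $Z\sim N(0,1)$. The positive constants $c,C$ may change from line to line, and $\asymp$ denotes equality up to such constants. Terms involving $K$ are dropped when $m=0$.

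\subsection{Prior work}

The main theorems of \cite{SB} bound the error by $\sigma(\sqrt{d/n}+\sqrt{k/n})$, up to logarithmic factors, when $k/n$ is small. Later work on Huber's estimator lowered the second term to $k/n$, up to a logarithm \cite{DT,Chinot}. Diakonikolas et al.\ \cite{DGKPX} show that $k/n$ cannot be improved for arbitrary sparse outliers. For independent observations with covariate-dependent contamination, they show that exactly the square root of a logarithm can be gained. For outliers independent of the design, the rate is $\sigma\sqrt{nd}/m$ \cite{DNS}. That result does not apply here, because the error in a mismatched pair contains $-\x_i^\top\beta^*$. Inference under \eqref{model} is treated asymptotically in \cite{SDB} and in finite samples in \cite{OI}.

For $k=n$, the SNR needed to recover $\Pi^*$ is studied in \cite{PWC,LWX}, and a first lower bound for estimating $\beta^*$ appears in \cite{HSS}. The closest work is by Gong, Wu and Xu \cite{GWX}. For growing $d=o(\log n/\log\log n)$, they show that $\mathrm{SNR}\asymp d\log d$ is the threshold both for estimating $\beta^*$ and for detecting dependence between $X$ and $\y$. In higher dimensions they place the detection threshold between $d\log d$ and $(d\log d)^2$ and leave its order open.

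\subsection{Summary of Contributions}

Theorem \ref{t1} gives a fast estimator for $m\ge C\sqrt{nd}$. Theorem \ref{t2} determines the minimax rate and shows that this estimator is optimal. Theorem \ref{t3} locates the SNR threshold that governs the problem when fewer pairs are correct.

Several tools are borrowed. Splitting a permutation into three independent groups comes from \cite{PWC}. Moment computations by cycle decomposition are due to \cite{BH,JWX,LWX}, and truncating a second moment is a standard device (see \cite{RXZ}). Comparing empirical distributions over a net of directions follows \cite{GWX}. Our score for correct pairs is related to the mixture pseudo-likelihood of \cite{SDB} and, in its emphasis on the tails, to \cite{DGKPX}. The step sizes in our algorithm follow \cite{Goffin}.

\section{Main results}

We begin with the regime in which a fast algorithm is available, and then turn to general $k$. All proofs are in the appendices.

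\subsection{Estimation from at least $\sqrt{nd}$ correct pairs}\label{s21}

Let $m^*\ge m$ be the number of fixed points of $\pi$, and let $G(b)=\sum_i\mathrm{sign}(y_i-\x_i^\top b)\,\x_i$ be the score of least absolute deviation regression. For centered jointly Gaussian $(r,\x)$ we have $\E[\mathrm{sign}(r)\x]=\sqrt{2/\pi}\,\mathrm{Cov}(\x,r)/\mathrm{sd}(r)$. Hence
\begin{equation}\label{EG}
\E G(b)=\sqrt{\frac2\pi}\left\{\frac{m^*(\beta^*-b)}{\sqrt{\sigma^2+\nm{\beta^*-b}^2}}-\frac{(n-m^*)\,b}{\sqrt{\sigma^2+\nm{\beta^*}^2+\nm b^2}}\right\}.
\end{equation}
The bias from the mismatches is parallel to $b$. We therefore use the score only to find the direction of $\beta^*$, and read off the length from $\nm\y$. For a unit vector $\theta$, put
\[
b(\theta)=\theta\,\sqrt{(\nm\y^2-n\sigma^2)\vee0}\,\big/\,\nm{X\theta}.
\]
Given a confidence parameter $\zeta\ge1$, define $\widehat\beta$ as follows.
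\begin{enumerate}
\item Let $b_0=X^\top\y/n$ and $s_0=\sigma\min\{1,(n\zeta)^{1/4}k^{-1/2}\}$. If $k\le n/2$ and $\nm{b_0}\le s_0$, return $b_0$.
\item Otherwise let $\theta_0=b_0/\nm{b_0}$ and $D_j=0.8^j/10$. Let $e_j$ be the unit vector in the direction of $(I_d-\theta_j\theta_j^\top)G(b(\theta_j))$, or $0$ if that vector vanishes. Let $\theta_{j+1}$ be $\theta_j+D_je_j/4$, normalized to unit length.
\item Return $b(\theta_j)$ for the first $j$ with $D_j\le1/(1+\nm\y/\sigma)$.
\end{enumerate}
This takes $O(nd\log(2+\nm\y/\sigma))$ operations.

\begin{theo}\label{t1}
There is an absolute constant $C$ such that, if $m^2\ge Cn(d+\zeta)$, then for all $\beta^*\in\R^d$ and $\Pi^*\in\mathcal P_{n,k}$, with probability at least $1-Ce^{-\zeta}$,
\[
\nm{\widehat\beta-\beta^*}\le C\sigma\left(\frac{\sqrt{n(d+\zeta)}}{m}+\frac{\zeta^{1/4}k^{1/2}}{n^{3/4}}\right).
\]
\end{theo}

\noindent For $k\le n/2$, the first term is the error that would be incurred with $\Pi^*$ known. The second term is dominated by it whenever $k\le d\sqrt n$, whereas $k/n$ is dominated only when $k\le\sqrt{dn}$. In particular, for $d\ge\sqrt n$, mismatching half of the data costs only a constant factor.

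\subsection{The minimax rate}\label{s22}

For $L\ge1$ and $t>0$, let
\[
g_L(t)=t\min\Big\{t,\sqrt{\log(e+L/t)}\Big\},\qquad f_L(t)=1\wedge\frac{g_L(t)}{L},\qquad h_L(t)=\int_0^tf_L(x)\frac{dx}{x}.
\]
Then $h_L(t)\asymp g_L(t)/L$ for $t\le L$, and $h_L(t)=\log(t/L)+\Theta(1)$ for $t\ge L$. Define $F$ and $\rho=\rho(n,d,k)$ by
\begin{equation}\label{rho}
F(t)=m\,h_K(t)+k\,h_n(t),\qquad F(\rho)=d\,(1+\log_+\rho).
\end{equation}
The root $\rho$ is unique for $d<n$ (Lemma \ref{lroot}). Informally, the two terms of $F(t)$ are the information carried by the correct pairs and by the remaining data at $\mathrm{SNR}=t^2$. The quantity $d\log t$ is the entropy of a direction at resolution $1/t$. For a fixed $\eps\in(0,1)$, we assume
\[
(\mathbf A):\qquad d\le(1-\eps)n,\quad\text{and either}\quad d\le n^{1-\eps}\quad\text{or}\quad|m-d|\ge\eps d .
\]
From here on, constants may depend on $\eps$ and on an error probability $\alpha\in(0,1)$, but on nothing else.

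\begin{theo}\label{t2}
Let $0\le k\le n$, assume $(\mathbf A)$, and put $r^*=\sigma(\rho+k^{1/2}n^{-3/4})$. Then
\[
\inf_{\widehat\beta}\sup_{\beta^*,\Pi^*}\p\big(\nm{\widehat\beta-\beta^*}>Cr^*\big)\le\alpha,\qquad
\inf_{\widehat\beta}\sup_{\beta^*,\Pi^*}\p\big(\nm{\widehat\beta-\beta^*}\ge cr^*\big)\ge\frac14,
\]
where the suprema run over $\R^d\times\mathcal P_{n,k}$.
\end{theo}

\noindent If $m^2\ge2nd$, then $\rho\asymp\sqrt{nd}/m$, so both terms in Theorem \ref{t1} are necessary. The second term arises at low SNR. There, a longer $\beta^*$ with more mismatches is hard to tell from a shorter one with fewer.

For $d=n^\gamma$ and $m=n^\mu$, with fixed $0<\gamma<1$ and $0\le\mu\le1$, the rate has three phases:
\begin{equation}\label{table}
\rho\asymp\begin{cases}
\sqrt{nd}/m,&\mu\ge(1+\gamma)/2,\\
(nd/m^2)\sqrt{\log n},&\gamma\vee\frac12<\mu<(1+\gamma)/2,\\
d\sqrt{\log n},&\mu\le\gamma\vee\frac12 .
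\end{cases}
\end{equation}
For fully permuted data ($k=n$), writing $\Lambda=d\log(e+d)$,
\begin{equation}\label{full}
\rho^2\asymp\Lambda+\frac{\Lambda^2}{\log(e+n/\Lambda)}\quad\text{if }\Lambda\le n,\qquad\qquad\rho^2\asymp n^{2n/(n-d)}\quad\text{if }\Lambda\ge n .
\end{equation}

\subsection{The signal-to-noise threshold}\label{s23}

When $\rho$ is large, $\rho^2$ is also the SNR at which estimation becomes possible. Let $\mu_s$ be the prior under which $\beta^*$ is uniform on the sphere of radius $\sigma s$, while $\pi$ fixes a uniformly random $m$-set $M$ pointwise and is uniform on its complement. Let $P_s$ be the resulting law of $(X,\y)$. Let $Q_s$ be the law with the same marginals under which $X$ and $\y$ are independent.

\begin{theo}\label{t3}
Assume $(\mathbf A)$. There are constants $c,C,\eta>0$ such that the following hold.
\begin{itemize}
\item[(a)] There is an estimator such that, for all $(\beta^*,\Pi^*)$, we have $\nm{\widehat\beta-\beta^*}\le C\sigma(\rho\vee1)$ with probability at least $1-\alpha$.
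\item[(b)] If $\rho\ge C$ and $0<s\le c\rho$, then under $\mu_s$ every estimator satisfies $\p(\nm{\widehat\beta-\beta^*}\le\eta\nm{\beta^*})\le\alpha$.
\item[(c)] Let $k=n$ and $d\ge C$. Then $\mathrm{TV}(P_s,Q_s)\le\alpha$ for $s\le c\rho$, and $\mathrm{TV}(P_s,Q_s)\ge1-\alpha$ for $s\ge C\rho$.
\end{itemize}
\end{theo}

\noindent Part (c) and \eqref{full} give the order of the detection threshold asked for in \cite{GWX}. It is $d\log d$ while $d\log d\le\log n$, and it is $d^2\log n$ when $d=n^\gamma$.

Part (b) also bears on permutation recovery. Let $k=n$ and $d=\kappa n$. Suppose that an estimate $\widehat\Pi$ is correct on all but $o(n)$ indices. Then $\nm{(\widehat\Pi-\Pi^*)X\beta^*}^2=o(n)\nm{\beta^*}^2$ with high probability, so least squares on $\widehat\Pi X$ has relative error $o(1)+O(\mathrm{SNR}^{-1/2})$. By (b), almost exact recovery is therefore impossible at $\mathrm{SNR}=c\,n^{2/(1-\kappa)}$. This confirms the conjecture in \cite{LWX} that the threshold $n^2$, valid for $d=o(n)$, does not persist for proportional $d$.

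\section{Conclusion}

Mismatches are much less harmful than arbitrary outliers, and the single equation \eqref{rho} describes their cost from sparse to full permutations. Three questions remain. We have not determined the rate when $d/n\to1$, or when $m/d\to1$ with $d=n^{1-o(1)}$. For $m^2$ below a constant multiple of $nd$, our estimator uses exhaustive search, and we do not know whether this can be avoided. Finally, we have assumed that $\sigma$ is known and that the design is Gaussian.

\appendix
\bigskip\noindent\textbf{Conventions for the proofs.} By scaling, $\sigma=1$. Write $\beta^*=s\theta^*$ with $\nm{\theta^*}=1$ and $s\ge0$, and let $\tau^*=\sqrt{1+s^2}$, so that $\y\sim N(0,\tau^{*2}I_n)$.

\emph{Unit} $j$ is the pair $(\x_j,\widetilde y_j)$, where $\widetilde y_j=y_{\pi^{-1}(j)}$. The units are i.i.d., and the observed pair $(\x_i,y_i)$ depends only on units $i$ and $\pi(i)$. A proper coloring of the cycles of $\pi$ with three colors thus splits the observed pairs into three \emph{color classes}, each consisting of independent pairs.

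Since $\alpha$ is arbitrary, it suffices to obtain error probabilities that tend to zero with $\alpha$. The standard facts (F1)--(F6) are listed in Appendix \ref{aux}.

\section{Proof of Theorem \ref{t1}}

Let $\Delta=\sqrt{n(d+\zeta)}/m$. By assumption, $\Delta$ is at most a small constant, and so is $(d+\zeta)/n\le\Delta^2$. With probability at least $1-Ce^{-\zeta}$, all singular values of $X$ lie in $[\sqrt n/2,2\sqrt n]$ and
\begin{gather}
\big|\nm\y^2-n-\nm{X\beta^*}^2\big|\le C\tau^*\sqrt{n\zeta},\qquad \Big\|b_0-\frac{m^*}{n}\beta^*\Big\|\le C\tau^*\sqrt{\frac{d+\zeta}{n}},\label{ev1}\\
\sup_b\nm{G(b)-\E G(b)}\le C\sqrt{n(d+\zeta)}.\label{ev2}
\end{gather}
The first bound in \eqref{ev1} follows by expanding $\nm\y^2$. The second follows from Bernstein's inequality in each color class and a $\frac12$-net of the sphere, which has at most $5^d$ points.

For \eqref{ev2}, fix a color class and a point $\omega$ of that net. Let $\Xi$ be the supremum over $b$ of the absolute value of the centered sum of $\mathrm{sign}(y_i-\x_i^\top b)\x_i^\top\omega$ over the class. Halfspaces have VC dimension $O(d)$, so symmetrization and (F2) give
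\[
\E e^{\lambda\Xi}\le\E\exp\big(C\lambda\sqrt d\,\nm{X\omega}+C\lambda^2\nm{X\omega}^2\big)\le\exp(Cd+C\lambda^2n),\qquad0<\lambda\le c .
\]
Taking $\lambda=c\sqrt{(d+\zeta)/n}$ and a union bound proves \eqref{ev2}. We now work on these events.

\emph{Length.} For $u\ge0$ and $v>0$ we have $|\sqrt u-\sqrt v|\le\min\{|u-v|/\sqrt v,\sqrt{|u-v|}\}$. Together with \eqref{ev1}, this gives, for all unit vectors $\theta$,
\begin{equation}\label{len}
\nm{b(\theta)-\beta^*}\le C(s\nm{\theta-\theta^*}+\xi),\qquad\xi=\min\Big\{(1+1/s)\sqrt{\zeta/n},\ (\zeta/n)^{1/4}\Big\}.
\end{equation}

\emph{Direction.} Let $\delta_j=\nm{\theta_j-\theta^*}$. We claim that $s\delta_j\le C\Delta$ at termination. By \eqref{ev1}, $s\delta_0\le C\tau^*\Delta$. If $\delta_0>D_0$, this forces $s\le C\Delta$, and the claim is trivial.

Otherwise, suppose that $\delta_j\le D_j$. If $\delta_j\le D_j/2$, then $\delta_{j+1}\le3D_j/4$, because normalizing a vector of length at least one does not increase its distance to $\theta^*$.

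Next suppose that $\delta_j>D_j/2$ and $s\delta_j\ge C_1\Delta$, where $C_1$ is a large constant with $C_1\Delta\le1$. Let $P=I_d-\theta_j\theta_j^\top$. By \eqref{EG} and \eqref{len}, the vector $P\,\E G(b)$ at $b=b(\theta_j)$ is a positive multiple of $P\theta^*$, with norm at least
\[
cm\,\frac{s\delta_j}{1+s\delta_j}\ge\frac{cC_1}{2}\sqrt{n(d+\zeta)} .
\]
For $C_1$ large, \eqref{ev2} puts $e_j$ within $0.02$ of $P\theta^*/\nm{P\theta^*}$. That vector is within $\delta_j\le0.1$ of $(\theta^*-\theta_j)/\delta_j$. Hence $\delta_{j+1}\le\delta_j-D_j/4+0.03D_j\le D_{j+1}$.

So $\delta_j\le D_j$ persists until the first $j$ with $D_j/2<\delta_j<C_1\Delta/s$. If that occurs, the remaining steps have total length at most $5D_j/4$, and the claim holds. If it does not, then $s\delta_j\le s/\nm\y\le C/\sqrt n\le C\Delta$ at termination. Thus step 3 has error at most $C(\Delta+\xi)$.

\emph{Choice of output.} Put $\xi^*=\zeta^{1/4}k^{1/2}n^{-3/4}$. If $k>n/2$, then $\xi\le2\xi^*$. Now let $k\le n/2$ and use \eqref{ev1}.
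\begin{itemize}
\item If $\nm{b_0}\le s_0$, then $s\le2s_0+C\Delta$, so $\nm{b_0-\beta^*}\le sk/n+C\Delta\le C(\xi^*+\Delta)$.
\item If $\nm{b_0}>s_0$ and $s\ge s_0/2$, then $\xi\le C\sqrt{\zeta/n}/s_0\le C(\Delta+\xi^*)$.
\item If $\nm{b_0}>s_0$ and $s<s_0/2$, then $\xi\le(\zeta/n)^{1/4}\le s_0\le C\Delta$.\qed
\end{itemize}

\section{Properties of $F$ and $\rho$}

Write $\dot F(t)=tF'(t)=mf_K(t)+kf_n(t)$ and $N=(m^2+k)/n\in[1,n]$. The logarithmic derivative $tg_L'(t)/g_L(t)$ lies in $[\frac12,2]$. Hence, for $\lambda\ge1$,
\begin{equation}\label{grow}
1\wedge\sqrt\lambda\,f_L(t)\le f_L(\lambda t)\le\lambda^2f_L(t).
\end{equation}
Also $f_n\le f_K$, $f_L(t)\ge1\wedge(t/L)$ for $t\ge1$, and $g_L(t)/L\le\frac32f_L(t)$ for $t\le L$. It follows that
\begin{gather}
\log_+(t/L)+f_L(t)/2\le h_L(t)\le\log_+(t/L)+3f_L(t),\label{hb}\\
t\wedge n\le nf_n(t)\le\dot F(t)\le n\qquad(t\ge1).\label{slope}
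\end{gather}
For $A,B\ge1$ and $t'=(t/A)\wedge L$, we have $h_L(t/(AB))\le\log_+(t/(AL))+h_L(t'/B)$. Moreover, $h_L(t'/B)\le2g_L(t'/B)/L\le3B^{-1/2}f_L(t)$. Therefore
\begin{equation}\label{Phi}
F\Big(\frac t{AB}\Big)\le\Phi(t)+\frac{3\dot F(t)}{\sqrt B},\qquad\text{where}\quad\Phi(t)=m\log_+\frac{t}{AK}+k\log_+\frac t{An}.
\end{equation}

\begin{lemma}\label{lroot}
For $d<n$, the root $\rho$ is unique and $(\rho\wedge1)^2=1\wedge(2d/N)$. Under $(\mathbf A)$, we have $\log\rho\le C\log(e+d)$. Furthermore, with $\delta=\eps/40$ and $\bar\rho=\rho\vee1$, for every $A_1\ge1$ there is $\lambda=\lambda(\eps,A_1)\ge2$ such that
\begin{align}
F(t)&\le d\log t-A_1d&&\text{for }\lambda\le t\le\rho/\lambda,\label{below}\\
F(t)&\ge d\log t+A_1d+\delta d\log\frac{t}{\lambda\bar\rho}&&\text{for }t\ge\lambda\bar\rho.\label{above}
\end{align}
\end{lemma}

\begin{proof}
For $t\le1$, $F(t)=Nt^2/2$. For $x=\log t\ge0$, the function $\Psi(x)=F(t)-d(1+x)$ is convex, with $\Psi(0)=N/2-d$, $\Psi'(0)=N-d$, and eventual slope $n-d$. This gives the first statement. By \eqref{slope}, $\Psi'\ge\eps d$ for $t\ge d/(1-\eps)$, which gives the bound on $\log\rho$.

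Let $I$ be the interval on which $|\Psi'|\le\delta d$. We claim that $I\cap\{\Psi\ge-(A_1+1)d\}$ has bounded length.

Suppose first that $|m-d|\ge\eps d/4$, and that $\log t$ and $\log4t$ both lie in $I$. By \eqref{grow}, each summand of $\dot F(4t)$ either equals its maximum ($m$ or $k$) or is at most twice its increment from $t$ to $4t$. The increments total at most $2\delta d$, and $f_n=1$ implies $f_K=1$. So $d$ is within $5\delta d$ of $0$, $m$ or $n$. This is impossible, and $I$ has length at most $\log4$.

Otherwise $|m-d|<\eps d/4$ and $d\le n^{1-\eps}$, so $\log K\ge\eps\log n-1$. On $I$ we have $t<n$ and $\dot F\le2d$. Then \eqref{hb} gives
\[
\Psi\le m\log_+(t/K)+6d-d\log t\le7d-\tfrac\eps2d\log t,
\]
and the claim follows again.

On each side of $I$, $\Psi$ is monotone with slope at least $\delta d$ in absolute value. Hence $\{|\Psi|\le(A_1+1)d\}$ has bounded measure. Take $\log\lambda$ larger than both bounds. On $[0,\log\rho]$ we have $\Psi\le0$ and the sublevel sets are intervals, which gives \eqref{below}. On $[\log\bar\rho,\infty)$, $\Psi$ is nonnegative and increasing, which gives \eqref{above}.
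\end{proof}

\emph{The explicit rates.} For $k=n$ we have $\rho\ge1$ and $F(t)\le t^2/2$, so $\rho^2\ge2d$. With Lemma \ref{lroot}, this gives $F(\rho)\asymp\Lambda$. If $\Lambda\le n$, then \eqref{hb} turns this into $g_n(\rho)\asymp\Lambda$. If $\Lambda\ge n$, it turns \eqref{rho} into $(n-d)\log\rho=n\log n+O(n)$. This proves \eqref{full}. For \eqref{table}, inequality \eqref{hb} shows that $F(t)-d(1+\log_+t)$ is negative at a small multiple of the stated value and positive at a large multiple.

\section{Proof of Theorem \ref{t3}(a)}\label{upper}

\subsection{The estimator}

Fix large constants $W$ and $w$. For each $\tau\in\{1+j/\sqrt n:j=0,1,\dots\}$, fix a maximal $(1/\tau)$-separated subset of the unit sphere. A \emph{candidate} is a vector $b=\tau\theta$ with $\theta$ in that subset. Put $z=Xb$. We apply four tests.
\begin{itemize}
\item[(T0)] $|\log(\tau\sqrt n/\nm\y)|\le W/\sqrt n$.
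\item[(T1)] $\nm{\y-\Pi z}\le W\sqrt n$ for some $\Pi\in\mathcal P_{n,k}$.
\item[(T2)] $\nm{(\y-z)_S}\le W\sqrt m$ for some $S\subset[n]$ with $|S|=m$.
\item[(T3)] This test is passed automatically if $\tau\wedge n<w^2$. Otherwise let
\[
R_1=\min\{\tau/w,\sqrt{\log(e+n/\tau)}\},\qquad J=\lfloor R_1(\tau\wedge n)/(2w)\rfloor .
\]
The \emph{cells} are the intervals $(2lw,2(l+1)w]$, $l\ge0$, that lie in $(0,R_1\tau]$. Group $j$ consists of the cells with $l\equiv j\pmod J$. Let $I_j$ be the union of their left halves, and let $p_j=\p(\tau Z\in I_j)$. We require, for at least $3J/4$ groups,
\[
|H_j|\le w^{-1/4}\sqrt{np_j},\qquad\text{where}\quad H_j=\#\{i:y_i\in I_j\}-\#\{i:z_i\in I_j\}.
\]
\end{itemize}
When (T3) is active, we have
\begin{equation}\label{cells}
np_j\ge c_0w\quad\text{with $c_0$ absolute},\qquad J\ge c\,nf_n(\tau).
\end{equation}
Indeed, for $\tau\le n$ each group is a single cell and $\phi(R_1)\ge c\tau/n$. For $\tau>n$ each group has at least $\tau/(2n)$ cells and $R_1\le2$. Since $R_1\tau\le\tau^2/w$, the density of $\tau Z$ varies by a factor of at most $e^2$ on each cell.

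For $m\ge1$, put $R=g_K(\tau)/\tau\in[1,\tau]$, $h=W/\tau$, $Y_i=y_i/\tau$ and $Z_i=z_i/\tau$. Define the score
\[
T(b)=\sum_{i=1}^n\frac{\one\{|Y_i|\le R\}}{R\,\phi(Y_i)}\left(\one\{|Y_i-Z_i|\le h\}-\int_{Y_i-h}^{Y_i+h}\phi\right).
\]
For $m=0$, set $T=0$. The estimator maximizes $T$ over the candidates that pass (T0)--(T3). It is $0$ if there are none.

For the analysis, write $b=a\theta^*+b_\perp$ with $b_\perp\perp\theta^*$, and let $v=\nm{b_\perp}$. Call $b$ \emph{admissible} if $|\log(\tau/\tau^*)|\le2W/\sqrt n$. By \eqref{grow}, $f_L(\tau)\asymp f_L(\tau^*)$ for admissible $b$.

Let $b^\circ=\tau^\circ\theta^\circ$ be a candidate with $0\le\tau^*-\tau^\circ\le1/\sqrt n$ and $\nm{\theta^\circ-\theta^*}\le1/\tau^\circ$. Then $\nm{b^\circ-\beta^*}\le2$ and
\[
|\ip{\beta^*-b^\circ}{\theta^\circ}|\le|s-\tau^\circ|+\tfrac s2\nm{\theta^\circ-\theta^*}^2\le2/\tau^\circ+1/\sqrt n .
\]
Consequently, for a unit $(\x,\widetilde y)$ and $z=\x^\top b^\circ$, given any value $|z|\le\tau^\circ\min\{\tau^\circ,\sqrt{\log(e+n)}\}$,
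\begin{equation}\label{drift}
|\widetilde y-z|\ \text{ is stochastically smaller than }\ 4+\sqrt5\,|Z| .
\end{equation}

\subsection{Analysis of the tests}

\begin{lemma}\label{ltrue}
With probability at least $1-4\alpha$, the candidate $b^\circ$ passes (T0)--(T3), and every candidate that passes (T0) is admissible.
\end{lemma}

\begin{proof}
The statements about (T0) follow from $\nm\y/\tau^*\sim\chi_n$. The entries of $\y-\Pi^*Xb^\circ$ have variance at most $5$, so (T1) and (T2) follow from Markov's inequality.

For (T3), the constants below are absolute. Note that $H_j$ is a sum of i.i.d.\ terms over the units. The $\chi^2$-divergence of $N(0,\tau^{*2})$ from $N(0,\tau^{\circ2})$ is at most $C/(n\tau^{\circ2})$. By Cauchy--Schwarz,
\[
|\p(\widetilde y\in I_j)-p_j|\le C\sqrt{p_j/n}\,/\tau^\circ .
\]
Integrating \eqref{drift} over the half cells gives $\p(z\in I_j,\widetilde y\notin I_j)\le Cp_j/w$. Using \eqref{cells} and $\tau^\circ\ge w^2$, we obtain $\E H_j^2\le Cnp_j/w$. Each group therefore fails with probability at most $C/\sqrt w$, and (T3) fails with probability at most $4C/\sqrt w\le\alpha$.
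\end{proof}

\begin{lemma}\label{lhist}
Let $v\ge w$ or $a\le0$, and let $U$ be a fixed set of at least $n/2$ units. Conditionally on the other units, $b$ passes (T3) with probability at most $Ce^{-cnf_n(\tau)}$.
\end{lemma}

\begin{proof}
If (T3) is inactive, then $nf_n(\tau)\le w^4$ and the bound is trivial. Assume it is active.

For each unit in $U$, reveal the cell that contains $z$, if any. Also reveal $\widetilde y$ if $v\ge w$, and reveal only $\widetilde y\vee0$ otherwise. This determines the counts of responses in all $I_j$. Call a unit \emph{good} if $z$ lies in a cell and its conditional density varies by a factor of at most $e^8$ on that cell. Given any value of $z$ in a cell, the unit is good with probability at least $\frac12$, as we now check.

If $v\ge w$, let $\nu^2=\mathrm{Var}(z\mid\widetilde y)\ge v^2$. Given $z$, the variable $z-\E[z\mid\widetilde y]$ is normal, with mean $z\nu^2/\tau^2\in[0,\nu^2/w]$ and variance at most $\nu^2$. So its absolute value is at most $2\nu^2/w$ with probability at least $\frac12$. In that event the whole cell is within $4\nu^2/w$ of $\E[z\mid\widetilde y]$, and the unit is good.

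If $v<w$ and $a\le0$, then $\p(\widetilde y\le0\mid z)\in[\frac12,1]$ for $z>0$. Hence every unit in a cell with $\widetilde y\le0$ is good.

The number of good units in group $j$ thus has mean at least $np_j/4$. Call the group \emph{sparse} if this number is below $np_j/8$. The total over any fixed set of groups is binomial. By \eqref{cells} and the Chernoff bound, the probability that $J/4$ or more groups are sparse is at most $2^Je^{-c'wJ}\le e^{-J}$, where $c'$ is absolute.

Now condition also on $z$ for the units that are not good. The $H_j$ become independent. By (F4), each non-sparse group passes with probability at most $C'w^{-1/4}\le1/100$, where $C'$ is absolute. If fewer than $J/4$ groups are sparse, (T3) requires $J/2$ non-sparse groups to pass. This has probability at most $2^J100^{-J/2}\le e^{-J}$. The lemma follows from \eqref{cells}.
\end{proof}

\begin{lemma}\label{lscore}
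Let $m\ge1$, $\tau^*\ge C$ and $c_1=e^{-W}/4$. Let $b$ be admissible, with $v\ge C$ or $a\le0$. Then both $\p(T(b)\ge c_1m^*)$ and $\p(T(b^\circ)<c_1m^*)$ are at most $Ce^{-cmf_K(\tau^*)}$.
\end{lemma}

\begin{proof}
Consider any admissible candidate, and write $f=f_K(\tau)$. Since $R^2\le\log(e+n)$, the density of $Y_i$ is at most $C\phi$ on $[-R,R]$. Each summand of $T$ is bounded by $1/(R\phi(R))\le C\sqrt{e+K/\tau}/R\le C/f$.

If $\pi(i)\ne i$, then $Y_i$ and $Z_i$ are independent, and the summand has mean zero. As $hR\le W$, its variance is at most $Ch/R\le C/(Kf)$. If $\pi(i)=i$, the summand has absolute mean at most $C$, and hence variance at most $C/f$. The variances add up to at most $Cm^*/f$. Bernstein's inequality in each color class gives
\[
\p\big(|T-\E T|\ge c_1m^*/2\big)\le6e^{-cm^*f}.
\]

It remains to bound the mean of a summand with $\pi(i)=i$. The subtracted integral contributes at most $C/\tau$ in absolute value. For $b^\circ$, \eqref{drift} shows that the indicator contributes at least $e^{-hR}(R-h)/R\ge2c_1$. For $b$, the indicator contributes at most
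\[
\frac CR\int_{-R}^R\p\big(|Z_i-y|\le h\mid Y_i=y\big)\,dy .
\]
This is at most $C/v$, because $\mathrm{sd}(Z_i\mid Y_i)\ge v/\tau$. If $a\le0$, it is at most $Ch$, because $\E[Z_i\mid Y_i=y]$ is then a nonpositive multiple of $y$. Thus $\E T(b^\circ)\ge\frac32c_1m^*$ and $\E T(b)\le\frac12c_1m^*$.
\end{proof}

A \emph{pattern} of size $\ell$ is an injection $\varsigma:S\to[n]$, where $S\subset[n]$ and $|S|=\ell$. It \emph{fits} if $\sum_{i\in S}e_i^2\le W^2\ell$, where $e_i=y_i-z_{\varsigma(i)}$. The arcs $\pi(i)\to\varsigma(i)$, $i\in S$, form disjoint paths, loops and cycles of length at least two. Let $\kappa\le\ell/2$ be the number of these longer cycles.

\begin{lemma}\label{lpat}
A pattern fits with probability at most $(C/(1+v))^\ell$. If $a\le0$, the probability is also at most $(C/s)^\ell(s/(1+v))^\kappa$.
\end{lemma}

\begin{proof}
The probability is at most $e^{W^2\ell/2}\,\E\prod_ie^{-e_i^2/2}$. Given $u=X\theta^*$, the $e_i$ are independent normal variables with variance $1+v^2$. Each factor therefore has conditional mean at most $\sqrt2/(1+v)$, which gives the first bound.

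For the second bound, use this estimate for just one arc in each longer cycle. The other $\ell-\kappa$ arcs form paths and loops. Condition on $\boldsymbol\epsilon$, on $Xb_\perp$, and on $u$ at the last vertex of each path. The corresponding $e_i$ are then affine in the variables $u_{\pi(i)}$, with a triangular matrix whose diagonal entries are $s$ or $s-a\ge s$. Their joint density is at most $(\sqrt{2\pi}\,s)^{\kappa-\ell}$, so their factors contribute at most $s^{\kappa-\ell}$.
\end{proof}

\subsection{The union bound}

Let $r=C_2\bar\rho$, where $C_2$ is a large constant chosen below. If $s\le C_3r$ for a constant $C_3$, we are done by Lemma \ref{ltrue}, since the output is $0$ or admissible. So assume $s>C_3r$, where $C_3$ is chosen last.

Say that $b$ \emph{survives} if it passes (T0)--(T3) and, in case $mf_K(\tau^*)$ exceeds a large constant, also satisfies $T(b)\ge c_1m^*$. By Lemmas \ref{ltrue} and \ref{lscore}, the output is an admissible surviving candidate with probability at least $1-5\alpha$.

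\begin{lemma}\label{lcomb}
Let $A$ in \eqref{Phi} be a large constant, and let $b$ be admissible. With $c,C$ independent of $A$,
\[
\p(b\text{ survives})\le Ce^{-c\dot F(\tau^*)}\times\begin{cases}
e^{-\Phi(v)}&\text{if }v\ge r,\\[1mm]
e^{-\Phi(s)}\big(\frac s{1+v}\big)^d+A^{-d/2}(1+v)^{-d-1}&\text{if }v<r\text{ and }a\le0 .
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $t=v$ in the first case and $t=s$ in the second. If $\Phi(t)=0$, use the better of Lemmas \ref{lhist} and \ref{lscore}, together with $\dot F\le mf_K+nf_n$.

Now let $\Phi(t)>0$. If $t\ge An$, we use (T1), which involves at most $(eK)^mn^k$ patterns of size $\ell=n$. We then set $L=n$. Otherwise $AK<t<An$ and we use (T2), which involves at most $(eK)^m$ patterns of size $\ell=m$. We then set $L=K$. In both situations, for $A$ large,
\[
(\text{number of patterns})\times(C/t)^\ell\le e^{-\Phi(t)-\ell}.
\]
In the first case, Lemma \ref{lpat} thus bounds the expected number of fitting patterns by $e^{-\Phi(v)-\ell}$. In the second case, the patterns with $\kappa\le d$ contribute at most $e^{-\Phi(s)-\ell}(s/(1+v))^d$.

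For the remaining patterns, note that at most $8^\ell L^{\ell-\kappa}$ of them have a given value of $\kappa$. For (T1), this follows from (F6) with $x=n$. For (T2), choose $\kappa$ cycles of $\pi$ and at most $m-2\kappa$ further indices, and use $\sum_j\binom njK^{-j}\le e^m$ for each of the two choices. The patterns with $d<\kappa\le\ell/2$ therefore contribute at most
\[
\sum_{d<\kappa\le\ell/2}C^\ell(L/s)^{\ell-\kappa}(1+v)^{-\kappa}\le e^{-\ell}A^{-d/2}(1+v)^{-d-1}.
\]

If $\ell>n/4$, then $e^{-\ell}\le e^{-\dot F(\tau^*)/4}$ and we are done. Otherwise $\ell=m\le n/4$. Whether a given pattern fits then depends on at most $n/2$ units. Applying Lemma \ref{lhist} to the other units multiplies each term of the union bound by $Ce^{-cnf_n(\tau)}$. Finally, $m+nf_n(\tau)\ge c\dot F(\tau^*)$.
\end{proof}

With probability at least $1-\alpha$, we have $\nm{X\omega}\le C\sqrt n$ for all unit vectors $\omega$, as well as $\nm{\boldsymbol\epsilon}\le C\sqrt n$ and $\nm{X\theta^*}\ge c\sqrt n$. Test (T1) implies $|\nm z-\nm\y|\le W\sqrt n$, and hence, on this event,
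\begin{equation}\label{rad}
\big||a|-s\big|\le C(1+v).
\end{equation}

For $V\ge1$, at most $(CV)^d(\tau^*\wedge n)$ admissible candidates satisfy \eqref{rad} and $v\le2V$. Indeed, there are at most $1+C\min\{V\sqrt n,\tau^*\}\le CV(\tau^*\wedge n)$ possible radii. For each radius, $\theta$ is within $CV/\tau$ of $\pm\theta^*$, which leaves at most $C^dV^{d-1}$ directions by (F5).

By \eqref{slope}, the factor $\tau^*\wedge n$ is absorbed by $Ce^{-c\dot F(\tau^*)/2}$. For $t\le C\tau^*$, choosing $B$ large in \eqref{Phi} gives $\Phi(t)+c\dot F(\tau^*)/2\ge F(t/C')$, where $C'=AB$.

Now sum Lemma \ref{lcomb} over dyadic ranges of $v$. The expected number of admissible survivors satisfying \eqref{rad} and $v\ge r$ is at most
\begin{equation}\label{sum}
\sum_{j\ge0}(C2^jr)^de^{-F(2^jr/C')}\le(CC')^de^{-A_1d}\sum_{j\ge0}2^{-\delta dj}\le\alpha .
\end{equation}
Here we used \eqref{above}, taking first $A_1$ large and then $C_2\ge C'\lambda$.

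Summing over dyadic ranges of $1+v$, the corresponding number with $v<r$ and $a\le0$ is at most
\[
\log_2(4r)\,(Cs)^de^{-F(s/C')}+C^dA^{-d/2}.
\]
The second term is at most $\alpha$ by the choice of $A$. Since $\log(4r)\le Cd$, \eqref{above} bounds the first term by $Cd\,C_3^{-\delta d}\le\alpha$, for $C_3$ large.

So with probability at least $1-9\alpha$, the output satisfies $v<r$, $a>0$ and \eqref{rad}. Its error is then at most $Cr$.\qed

\section{Proof of Theorem \ref{t3}(b) and (c)}\label{lower}

In this appendix let $Y=\y/\tau^*$ and $\varrho=s/\tau^*$. For $|q|<1$, let $L_q$ be the density of a standard normal pair with correlation $q$, divided by the product of its marginals. Mehler's expansion gives $\E L_q(x,Z)L_{q'}(Z,y)=L_{qq'}(x,y)$. Moreover,
\[
a_q(y):=L_q(y,y)=(1-q^2)^{-1/2}e^{qy^2/(1+q)},\qquad\E a_q(Z)=\frac1{1-q},\qquad a_q\le a_{|q|}.
\]
Given $(\theta,\pi)$, the likelihood ratio with respect to $Q=Q_s$ is $\mathcal L_{\theta,\pi}=\prod_iL_\varrho(\x_{\pi(i)}^\top\theta,Y_i)$.

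Let $U_i=\p(|Z|>|Y_i|\mid Y_i)$. These variables are i.i.d.\ uniform, and $e^{Y_i^2/2}\le1/U_i$. Let $\mathcal E_M$ be the event that, for all $j$, the $j$th smallest $U_i$ in $M$ is at least $\alpha j/m$ and the $j$th smallest in $M^c$ is at least $\alpha j/k$. By (F3), $\p(\mathcal E_M)\ge1-2\alpha$.

\begin{lemma}\label{lsecond}
Fix unit vectors $\theta,\theta'$. Let $q=\varrho^2|\ip\theta{\theta'}|$ and $t=(1-q^2)^{-1/2}$. Averaging over independent draws $(M,\pi)$ and $(M',\pi')$ from the prior,
\begin{align}
\E\,\E_Q[\mathcal L_{\theta,\pi}\mathcal L_{\theta',\pi'}]&\le\exp\big(3Nq/(1-q)^2\big),\label{raw}\\
\E\,\E_Q[\mathcal L_{\theta,\pi}\mathcal L_{\theta',\pi'}\one_{\mathcal E_M}]&\le\exp F(C't),\qquad C'=e^{36}/\alpha.\label{trunc}
\end{align}
\end{lemma}

\begin{proof}
Integrating over $X$ leaves $\prod_iL_{\pm q}(Y_i,Y_{\gamma(i)})$, where $\gamma=\pi'^{-1}\pi$ and the sign is that of $\ip\theta{\theta'}$. This product factors over the cycles of $\gamma$. Integrating out all variables of an $\ell$-cycle except one, say $Y_i$, leaves at most $a_{q^\ell}(Y_i)$.

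\emph{Step 1: averaging over cycles.} Give weight $B_0\ge0$ to each fixed point in $M\cap M'$. Give weight $B_\ell$ to every other cycle of length $\ell$, where $B_1\ge B_2\ge\dots\ge1$. We claim that the expected product of the weights is at most
\begin{equation}\label{cyc}
\exp\Big(\frac{m^2}n\big((B_0-1)\vee0\big)+2\Sigma\Big),\qquad\Sigma=\sum_{\ell\ge1}\frac{B_\ell-1}\ell .
\end{equation}

Condition on $M$, $M'$ and $\pi'$. The first-return map of $\gamma$ to $M^c$ is the composition of $\pi|_{M^c}$ with a fixed permutation, so it is uniform. Its cycles correspond to the cycles of $\gamma$ that meet $M^c$, and they are no longer than those. By (F6), these cycles contribute at most $e^\Sigma$ in expectation.

A cycle of $\gamma$ inside $M$ is a cycle of $\pi'^{-1}$. Unless it is a point of $M\cap M'$, it is a cycle of the uniform permutation $\pi'^{-1}|_{M'^c}$. These cycles contribute another factor $e^\Sigma$. Finally, for $B_0\ge1$,
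\[
\E B_0^{|M\cap M'|}\le\sum_j\binom mj\Big(\frac mn\Big)^j(B_0-1)^j\le e^{m^2(B_0-1)/n}.
\]
This proves \eqref{cyc}. Taking $B_0=1/(1-q)$ and $B_\ell=1/(1-q^\ell)$ gives \eqref{raw}.

\emph{Step 2: truncation.} Put $w_i=1\wedge(K/a_q(Y_i))$ for $i\in M$, and $w_i=1\wedge(n/a_q(Y_i))$ for $i\notin M$. We have $a_q(Y_i)\le t/U_i$. So on $\mathcal E_M$, by \eqref{hb},
\[
\sum_{i\in M}\log\frac1{w_i}\le m\int_0^1\log_+\frac t{\alpha Kx}\,dx=m\Big(\log_+\frac t{\alpha K}+1\wedge\frac t{\alpha K}\Big)\le m\,h_K(et/\alpha).
\]
The same argument applies to $M^c$. Hence $\one_{\mathcal E_M}\le e^{F(et/\alpha)}\prod_iw_i$.

Keep one factor $w_i$ in each cycle of $\gamma$ and bound the others by one. Let $\bar a_L=\E[a_q(Z)\wedge L]$. Then $\bar a_L\le L$ and $\bar a_L\le1/(1-q)\le2t^2$. Splitting the expectation at $Z^2=2\log(e+L/t)$ also gives $\bar a_L\le3t\sqrt{\log(e+L/t)}$. Thus $\bar a_L\le3Lf_L(t)$.

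Since $a_{q^\ell}\le a_q\sqrt{(1-q^2)/(1-q^{2\ell})}$ and $K\le n$, we may apply \eqref{cyc} with
\[
B_0=\bar a_K,\qquad B_\ell=1\vee\min\Big\{\bar a_n\sqrt{\frac{1-q^2}{1-q^{2\ell}}},\ \frac1{1-q^\ell}\Big\}.
\]
Using $q^{2\ell}\le e^{-\ell/t^2}$, we get $B_\ell-1\le\bar a_n\sqrt{2/\ell}$ for $\ell\le t^2$, and $B_\ell-1\le2t^2/\ell$ for $\ell>t^2$. So $\Sigma\le4\bar a_n+4$. By \eqref{slope}, the exponent in \eqref{cyc} is at most $3mf_K(t)+24nf_n(t)+8\le35\dot F(t)$. Finally, $F(et/\alpha)+35\dot F(t)\le F(C't)$, because $\dot F$ is nondecreasing.
\end{proof}

\emph{Proof of (b).} If $\widehat\beta$ is within $\eta s$ of both $s\theta$ and $s\theta'$, then $\nm{\theta-\theta'}\le2\eta$. Changing measure to $Q$ and applying Cauchy--Schwarz therefore gives
\begin{equation}\label{cs}
\p\big(\nm{\widehat\beta-\beta^*}\le\eta s,\ \mathcal E_M\big)^2\le\E\Big[\one\{\nm{\theta-\theta'}\le2\eta\}\,\E_Q[\mathcal L_{\theta,\pi}\mathcal L_{\theta',\pi'}\one_{\mathcal E_M}]\Big],
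\end{equation}
where $\theta,\theta'$ are independent and uniform.

Take $\lambda$ from Lemma \ref{lroot} and $\eta=1/(\sqrt2\lambda)$. Choose $c$ and $C$ in the theorem so that $\lambda\vee\tau^*\le\rho/(2C'\lambda)$. For the pairs in \eqref{cs},
\[
1-q^2\ge1-q\ge\max\{\tau^{*-2},\nm{\theta-\theta'}^2/2\}.
\]
Hence $t\le\bar t:=\lambda\vee\min\{\tau^*,\sqrt2/\nm{\theta-\theta'}\}$, and $\bar t\le\sqrt2/\nm{\theta-\theta'}$. Split according to $\bar t\in[x,2x)$, where $x=2^j\lambda\le\lambda\vee\tau^*$. By (F5), \eqref{trunc} and \eqref{below}, the right side of \eqref{cs} is at most
\[
\sum_x\Big(\frac{\sqrt2}x\Big)^{d-1}(2C'x)^de^{-A_1d}\le2\rho\,(3C')^de^{-A_1d}\le\alpha^2 .
\]
The last step holds for $A_1$ large, since $\log\rho\le Cd$. The success probability is thus at most $3\alpha$.\qed

\medskip
\emph{Proof of (c).} Here $N=1$, and $\rho^2\ge2d$ is large. First let $s\le c\rho$, and let $\bar{\mathcal L}$ be the prior mean of $\mathcal L_{\theta,\pi}\one_{\mathcal E_M}$. Then $\E_Q\bar{\mathcal L}\ge1-2\alpha$.

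In $\E_Q\bar{\mathcal L}^2$, the pairs with $\nm{\theta\pm\theta'}\le2\eta$ contribute at most $2\alpha^2$, by the computation above. For the other pairs, $q\le1-2\eta^2$, so \eqref{raw} is at most $1+C|\ip\theta{\theta'}|$. This has mean at most $1+C/\sqrt d$. Hence
\[
\mathrm{TV}(P_s,Q_s)\le2\alpha+\big(2\alpha^2+4\alpha+C/\sqrt d\big)^{1/2}.
\]

Now let $s\ge C\rho$. Declare dependence if some candidate passes (T0)--(T3). Under $P_s$, this happens with probability at least $1-4\alpha$, by Lemma \ref{ltrue}. The law $Q_s$ is model \eqref{model} with $\beta^*$ pointing along an additional, unobserved coordinate, so every candidate has $v=\tau$. There are at most $(C\tau^*)^d$ admissible candidates. The first case of Lemma \ref{lcomb} does not involve $d$ and applies to each of them. As in \eqref{sum}, one of them passes with probability at most $\alpha$. Outside an event of probability $\alpha$, no other candidate passes (T0).\qed

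\section{Proof of Theorem \ref{t2}}

\emph{Upper bound.} Choose the constant $\zeta$ so that the failure probability in Theorem \ref{t1} is at most $\alpha$. If $m^2\ge Cn(d+\zeta)$, then $\rho^2=2d/N\asymp nd/m^2$, and Theorem \ref{t1} applies. Otherwise $N\le Cd$, so $\rho\ge c$, and Theorem \ref{t3}(a) applies.

\emph{The lower bound $c\rho$.} If $\rho\ge C$, use Theorem \ref{t3}(b) with $s=c\rho$ and $\alpha=\frac12$. Otherwise take $s=c(\rho\wedge1)$, so that $Ns^2\le2c^2d$ and $q\le s^2\le\frac12$. Apply \eqref{cs} with $\eta=1/10$ and without the event $\mathcal E_M$. By \eqref{raw} and (F5), the squared success probability is at most $\frac125^{1-d}e^{24c^2d}$. This is at most $9/16$ for small $c$.

\emph{The lower bound $ck^{1/2}n^{-3/4}$.} Since $\rho\ge n^{-1/2}$, we may assume $k\ge\sqrt n$. Let
\[
p=\frac k{4n},\qquad s_1^2=\frac{c\sqrt n}k\le c,\qquad s_2=(1-p)s_1 .
\]
Fix a unit vector $\theta$, and write $u_i=\x_i^\top\theta$. We compare two hypotheses. Under the first, $\beta^*=s_1\theta$, each index joins a set $S$ independently with probability $p$, and $\pi$ is a uniform permutation of $S$. Under the second, $\beta^*=s_2\theta$ and $\pi$ is the identity. Conditioning the first on $|S|\le k$ changes it by at most $\frac14$ in total variation.

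Given $S$, apply \eqref{raw} to the $|S|$ permuted pairs, with $m=0$ and $\theta'=\theta$. It shows that replacing their responses by independent $N(0,1+s_1^2)$ variables changes the law by at most $Cs_1$ in total variation.

After this replacement the pairs are i.i.d., with $y=s_2u+\xi+\epsilon$. Here $\xi=ps_1u$ with probability $1-p$, and $\xi=s_1u'-s_2u$ otherwise, where $u'$ is an independent standard normal variable. Note that $\E[\xi\mid u]=0$. Let $\xi'$ be a conditionally independent copy of $\xi$ given $u$. The $\chi^2$-divergence of one pair from its law under the second hypothesis is
\[
\E e^{\xi\xi'}-1\le\tfrac12\,\E\Big(\E\big[\xi^2e^{\xi^2/2}\mid u\big]\Big)^2\le Cp^2s_1^4\le Cc^2/n .
\]
We used $e^x\le1+x+x^2e^{|x|}/2$ and $\E[\xi^2e^{\xi^2/2}\mid u]\le Cps_1^2(1+u^2)e^{Cs_1^2u^2}$.

For small $c$, the two hypotheses are therefore within $\frac12$ in total variation. Under one of them, any estimator has error at least $ps_1/2\asymp k^{1/2}n^{-3/4}$ with probability at least $\frac14$.\qed

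\section{Additional lemmas}\label{aux}

Besides the Bernstein and Chernoff inequalities \cite[Ch.~2]{V}, we used the following standard facts.
\begin{itemize}
\item[(F1)] With probability at least $1-2e^{-x^2/2}$, all singular values of $X$ are within $\sqrt d+x$ of $\sqrt n$ \cite[Ch.~7]{V}.
\item[(F2)] Let $\mathcal S\subset\{\pm1\}^n$ have VC dimension at most $d$, let $u\in\R^n$, and let $\eta_i$ be independent random signs. Then $\Xi=\sup_{v\in\mathcal S}|\sum_i\eta_iv_iu_i|$ satisfies $\E e^{\lambda\Xi}\le\exp(C\lambda\sqrt d\,\nm u+\lambda^2\nm u^2/2)$ for $\lambda>0$. This combines Dudley's integral, the VC covering bound for the weights $u_i^2/\nm u^2$ \cite[Ch.~8]{V}, and the bounded differences inequality.
\item[(F3)] The order statistics of $m$ independent uniform variables satisfy $\p(U_{(j)}\ge\alpha j/m\text{ for all }j)=1-\alpha$ \cite{Daniels}.
\item[(F4)] A sum of $\ell$ independent Bernoulli variables with parameters in $[p,1-p]$ takes each value with probability at most $C/\sqrt{p\ell}$ \cite{Rogozin}.
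\item[(F5)] On the unit sphere in $\R^d$, a cap of Euclidean radius $x\le2$ has uniform measure between $c^dx^{d-1}$ and $C^dx^{d-1}$. For $x\le1$, its measure is at most $x^{d-1}/2$.
\item[(F6)] The sum of $x^{\#\text{cycles}}$ over all permutations of $[n]$ is $x(x+1)\cdots(x+n-1)$. For a uniform permutation with $c_\ell$ cycles of length $\ell$, $\E\prod_\ell\binom{c_\ell}{j_\ell}\le\prod_\ell(\ell^{j_\ell}j_\ell!)^{-1}$. Consequently, $\E\prod_\ell B_\ell^{c_\ell}\le\exp\sum_\ell(B_\ell-1)/\ell$ whenever all $B_\ell\ge1$.
\end{itemize}

\end{document}
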